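\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cav}{cav}

\title{A Short Proof of the Round Dichotomy\\ for Bayesian Conversations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian conversation, two privately informed agents take turns disclosing
information before one of them acts. For binary types and binary actions, Paes
Leme, Schneider, Shang and Zheng proved that the best welfare compatible with
ex-post individual rationality is reached in six rounds or never, that the
convergence in the second case is linear, and that the case can be decided in
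polynomial time. Their proof classifies the update cycles of a dynamic program.

We give a proof that needs no such classification, and that lowers six rounds to
five. It considers only the step at which a belief first reaches its limiting
value. The rate of convergence comes from a separate martingale argument, valid
for any number of actions. We also reprove the polynomial-time algorithm on
which the dichotomy rests.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG} one message is enough, because only one agent
has anything to disclose. When both agents have private information, each
disclosure may make another one worthwhile, and it is natural to ask how long
they need to talk.

Paes Leme, Schneider, Shang and Zheng \cite{PSSZ} study this question for a
designer who maximizes welfare. Alice and Bob alternate messages, Alice then
acts, and Bob must never regret having taken part. With two types per agent and
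two actions, they show that six rounds are optimal unless no finite number is.
Their proof reduces the dynamic program to a $4\times5$ mesh and records which
update causes which. It then sorts the resulting cycles into seven types and
works out how one type can turn into another.

Those cycles describe beliefs whose values increase forever. The round bound,
however, concerns beliefs whose values stop increasing, and an optimal split of
such a belief leads only to others of the same kind. Along these splits the
limiting value is affine. This forces them to pass through two special beliefs
about Alice, one for each type of Bob, and leaves no room for a long
conversation.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is the dichotomy of
\cite[Theorem~4.2]{PSSZ} with five rounds in place of six. It includes the linear
rate, the polynomial-time test, and the existence of both regimes. On the way we
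prove the algorithmic result \cite[Theorem~3.1]{PSSZ}, which is
Theorem~\ref{thm:algo} below. The only outside results we use are the splitting
lemma and the polynomial-time solvability of linear programs. We do not revisit
the example in \cite{PSSZ} that separates conversations from mediators.

The same viewpoint gives a dichotomy for every finite action set $R$, with
$O(|R|^2)$ rounds in place of five (Proposition~\ref{prop:general}). This answers
a question left open in \cite{PSSZ}.

\subsection{Related Work}

\paragraph{Two-sided communication.}
Mao, Paes Leme and Wang \cite{MPW} use alternating concavification to study the
length of conversations. The closest work is \cite{PSSZ}, which contains the only
earlier proof of the dichotomy that we know. From it we take the model, the idea
of an exact grid, the linear program for the limit, and the idea of tracing an
update back to its cause. Lemma~\ref{lem:ir}(a) is a form of an observation that
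its authors use to count rows. Everything we take is proved again here.

\paragraph{Separate convexity.}
Beliefs in a conversation form a bimartingale in the sense of Aumann and Hart
\cite{AH}. Matou\v{s}ek and Plech\'a\v{c} \cite{MP} compute separately convex
hulls on a finite grid. The four-point configuration behind infinite convergence
appears in \cite{AH} and in Tartar \cite{Tartar}, and is called a windmill in
\cite{PSSZ}. Our example is another instance of it. Bounding the total movement
of a belief martingale by its variance is a standard device in repeated games
\cite{AM}.

\paragraph{Value iteration.}
Varonka and Watanabe \cite{VW} decide whether value iteration reaches its fixed
point by tracking only which coordinates already equal their limits. Our ranks
record the same information, and the counting step in
Proposition~\ref{prop:general} is a monotone version of their argument. The bound
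of five rounds needs the geometry of conversations in addition.

\section{Problem Description and Preliminaries}

Alice and Bob have independent private types $\theta_A,\theta_B\in\{L,H\}$. A
\emph{belief} is a pair $(x,y)\in[0,1]^2$, where $x$ is the probability that
$\theta_B=H$ and $y$ is the probability that $\theta_A=H$. The prior is
$(x_0,y_0)$. In algorithmic statements all data are rational.

\subsection{Communication protocols}

A \emph{$T$-round conversation} consists of $T$ public messages from finite
alphabets. The speakers alternate and Bob speaks last. Each message is drawn by a
committed rule from the speaker's type and the earlier messages. The types stay
independent given the transcript, so Bob's messages move only $x$ and Alice's
move only $y$. The splitting lemma \cite{AM,KG} says that a finitely supported
distribution of posteriors is induced by some message if and only if its mean is
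the current belief.

\subsection{Actions and incentives}

At the final belief, each type of Alice chooses an action $r$ in a finite set $R$
to maximize her expectation of $u_A(\theta_A,\theta_B,r)$. Ties go to the action
with the larger expectation of Bob's utility $u_B$, and then to a fixed order on
$R$. This defines a \emph{profile} $\sigma_x:\{L,H\}\to R$. The expectations are
affine in $x$, so each type plays each action on an interval of values of $x$.

The \emph{surplus} of Bob's type $\theta$ under a profile $\sigma$ is the affine
function
\[
 y\longmapsto \E_{\theta_A\sim y}\,u_B(\theta_A,\theta,\sigma(\theta_A))
 -\E_{\theta_A\sim y_0}\,u_B(\theta_A,\theta,\sigma_{x_0}(\theta_A)).
\]
His \emph{acceptance set} is the set of $y\in[0,1]$ where it is nonnegative. Under
$\sigma_{x_0}$ both surpluses vanish at $y_0$. A belief $(x,y)$ is
\emph{individually rational} (IR) if, under $\sigma_x$, every type of Bob with
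positive probability accepts $y$. A conversation is \emph{ex-post IR} if all its
final beliefs are IR.

The \emph{optimal welfare} $V_T$ is the supremum of $\E[u_A+u_B]$ over ex-post IR
$T$-round conversations, and $V_\infty=\lim_T V_T$. We use a supremum because the
IR region need not be closed: a tie broken in Bob's favor on average can hurt one
of his types. The argument in \cite[Appendix~B.3]{PSSZ} treats the terminal value
$W_0$ below as upper semicontinuous in $x$. When it is, every $V_T$ is attained
(see Appendix~\ref{app:grid}). Our theorems do not assume this.

\section{Computing the Optimal Welfare}

\begin{theorem}\label{thm:algo}
With binary types, $V_T$ can be computed exactly in time polynomial in $T$, $|R|$
and the bit length of the data.
\end{theorem}

\paragraph{The recursion.}
Let $W_0(x,y)$ be the expected welfare under $\sigma_x$ if $(x,y)$ is IR, and
$-\infty$ otherwise. At \emph{step} $k\ge1$ put
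\[
 W_k=\cav_x W_{k-1}\quad(k\text{ odd}),\qquad
 W_k=\cav_y W_{k-1}\quad(k\text{ even}),
\]
where $\cav$ is the least concave majorant in the indicated variable. Conditioning
on the first message and using the splitting lemma shows that $W_k$ is the optimal
$k$-round welfare from each belief. Thus $V_k=W_k(x_0,y_0)$. The $W_k$ are bounded
above and increase to a limit $W_\infty$. We call a point \emph{feasible} if
$W_\infty>-\infty$ there.

\paragraph{The grid.}
The set $Y$ of \emph{rows} consists of $0$, $1$, $y_0$ and the endpoints of the
acceptance sets of all the profiles $\sigma_x$. Partition the $x$-axis $[0,1]$
into finitely many intervals, called \emph{cells}, so that $\sigma_x$ is constant
on each and $\{0\}$ and $\{1\}$ are cells. A \emph{column} $p$ is an end of a
cell, and $x_p$ is its position. A one-point cell has one column. Columns are
ordered from left to right by $\prec$. The facing ends of two adjacent cells are
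different columns at the same position. We write $W_k(p,y)$ for the limit of
$W_k(x,y)$ as $x\to x_p$ within the cell of $p$, and
$W_\infty(p,y)=\lim_kW_k(p,y)$.

A \emph{split} $S$ of a grid point $P$ consists of two grid points $Q,Q'$, its
\emph{ends}, with weights $\lambda,1-\lambda\ge0$ under which their positions
average to that of $P$. In a \emph{vertical} split the ends lie in the column of
$P$, strictly below and above it. In a \emph{horizontal} split they lie in its
row, strictly before and after it in the order $\prec$. If both ends have the same
position we require $\lambda\in\{0,1\}$. Put
\[
 W_k(S)=\lambda W_k(Q)+(1-\lambda)W_k(Q'),\qquad\text{with }0\cdot(-\infty)=-\infty.
\]
An end of weight zero stands for a message of vanishing probability, which must
still lead to IR outcomes.

\begin{lemma}\label{lem:grid}
For every grid point $P$ and every $k\ge1$,
\begin{equation}\label{eq:dp}
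 W_k(P)=\max\Bigl\{W_{k-1}(P),\ \max_S W_{k-1}(S)\Bigr\},
\end{equation}
where $S$ ranges over the horizontal splits of $P$ for odd $k$ and the vertical
splits for even $k$. For even $k$ the same formula holds at every $(x,y)$ with
$y\in Y$. For $y\in Y$, the function $W_k(\cdot,y)$ is finite on all of a cell or
on none of it, and for odd $k$ it is affine on each cell where it is finite.
\end{lemma}

The proof is in Appendix~\ref{app:grid}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The profile changes at most $2|R|-2$ times, so there is a grid with $O(|R|)$ rows
and columns in which $\{x_0\}$ is a cell. The prior is then a grid point. Apply
\eqref{eq:dp} $T$ times. If $d$ is a common denominator of the weights and the
initial values, then $d^{k+1}$ is a common denominator at step $k$. So all numbers
have polynomial length.
\end{proof}

\section{The Convergence of Optimal Conversations}

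\begin{theorem}\label{thm:main}
With binary types and $|R|=2$, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $V_5=V_\infty$.
\item There are $c,C>0$ and $\gamma,\rho\in(0,1)$ such that
$c\gamma^T\le V_\infty-V_T\le C\rho^T$ for all $T$.
\end{enumerate}
Both cases occur, and one can decide in polynomial time which one holds.
\end{theorem}

The complete proof is in Appendices~\ref{app:main} and~\ref{app:example}.

\begin{proof}[Proof Sketch]
\textbf{Five rounds or none.}
The \emph{rank} of a feasible grid point is the first step at which it has its
limiting value. A point of even rank $k\ge4$ splits vertically, and with a
shortest split one end has rank $k-1$. That end splits horizontally, into a point
of rank $k-2$ and a point where Bob has revealed his type. If this horizontal
split were also allowed in the two neighboring rows, it would be optimal there by
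concavity, and the vertical split could be shortened. So the row is the endpoint
$y_L$ or $y_H$ of the acceptance set of the revealed type.

Applying this twice to a point of rank $6$ gives Figure~\ref{fig:chain}. Since
both surpluses vanish at the prior, the only row between $y_H$ and $y_L$ turns out
to be $y_0$. The lower segment on the left therefore already reaches $y_0$, which
contradicts the rank.

\medskip\noindent\textbf{The rate and the test.}
Every informative message of Alice moves the bounded martingale $y$ by at least
the least gap between rows. The number of such messages thus has an exponential
tail, and cutting a conversation short costs exponentially little. The limit
solves a linear program, so we can compare it with $V_5$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=0.85cm,font=\small]
 \draw[gray!60] (0,0) rectangle (3,4);
 \foreach \y/\n in {1/y_H,2/y_0,3/y_L}{
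   \draw[gray!60,dashed] (0,\y)--(3,\y); \node[left] at (0,\y) {$\n$};}
 \foreach \x/\n in {0/0,1/\alpha,2/\beta,3/1}{\node[below] at (\x,0) {$\n$};}
 \draw[very thick] (1,1.65)--(1,3) (0,3)--(2,3) (2,3.7)--(2,1)
                   (1,1)--(3,1) (1,0.3)--(1,1.4);
 \fill (1,2) circle (2pt) node[above left] {$6$};
 \fill (1,3) circle (2pt) node[above] {$5$};
 \fill (2,3) circle (2pt) node[above right] {$4$};
 \fill (2,1) circle (2pt) node[below] {$3$};
 \fill (1,1) circle (2pt) node[below left] {$2$};
\end{tikzpicture}
\caption{The splits that a point of rank $6$ would force. Points are labeled by
rank, and Alice's profile changes at $\alpha$ and $\beta$.}
\label{fig:chain}
\end{figure}

\paragraph{More than two actions.}
Only the number five depends on the assumption $|R|=2$. We prove the following in
Appendix~\ref{app:rate}.

\begin{proposition}\label{prop:general}
With binary types and any finite $R$, the limit $V_\infty$ is computable in
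polynomial time. If $V_T<V_\infty$ for all $T$, then the bounds in
Theorem~\ref{thm:main}\textup{(ii)} hold. Otherwise $V_T=V_\infty$ for some
$T=O(|R|^2)$.
\end{proposition}

\section{Conclusion and Future Directions}

The dichotomy consists of two independent facts. The rate is linear because Alice
needs only finitely many posteriors, and the finite case is short because Bob has
only two acceptance thresholds at which to reveal his type. We have not shown that
five rounds are ever necessary, and we do not know the right order of growth of
the bound in Proposition~\ref{prop:general}.

\appendix

\section{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

\paragraph{Vertical steps.}
We claim that between two consecutive rows, $W_k(x,\cdot)$ lies weakly below its
chord. This holds for $k=0$, because $W_0(x,\cdot)$ is affine on a closed interval
with endpoints in $Y$ and is $-\infty$ elsewhere. A horizontal step preserves it,
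because a distribution of posteriors for $x$ that is used between the two rows can
also be used in both of them. At a vertical step, the claim for $W_{k-1}$ lets us
spread every posterior onto its two neighboring rows without loss. So
$W_k(x,\cdot)$ is the concave envelope of the finitely many values of
$W_{k-1}(x,\cdot)$ on $Y$. This gives the claim for $W_k$. It also gives
\eqref{eq:dp} at every $(x,y)$ with $y\in Y$, since two posteriors suffice in one
dimension.

\paragraph{Horizontal steps.}
We claim next that for $y\in Y$, the function $W_k(\cdot,y)$ is on each cell a
maximum of finitely many affine functions, the empty maximum being $-\infty$. In
particular its limits at the columns exist. This holds for $k=0$. A vertical step
takes a finite maximum of averages, so it preserves the claim, and its formula
passes to the columns in the limit.

Let $k$ be odd and let $x$ lie in a cell $X$. Shrink every cell to a compact
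subinterval, keeping $x$ in its own, and allow only posteriors in these
subintervals. Since $W_{k-1}(\cdot,y)$ is convex on each, some best distribution
with mean $x$ uses only their endpoints, and at most two of them. Now let the
subintervals exhaust the cells. If $X$ is a point, we obtain \eqref{eq:dp}.
Otherwise $W_k(x,y)$ is the largest value at $x$ of a chord of $W_{k-1}(\cdot,y)$
from a column at or before the left end of $X$ to a column at or after its right
end. This proves the claim, and letting $x$ tend to an end of $X$ gives
\eqref{eq:dp}. Being both convex and concave on $X$, the function $W_k(\cdot,y)$
is affine there if it is finite. \qed

\medskip
If $W_0$ is upper semicontinuous in $x$, so is every $W_k$ in the rows of $Y$, and
all the suprema there are attained. Indeed, vertical steps are finite maxima of
averages, and the concave envelope of an upper semicontinuous function on $[0,1]$
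is attained and upper semicontinuous.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Concavity gives, for every split $S$ of a grid point $P$,
\begin{equation}\label{eq:concave}
 W_k(P)\ge W_k(S)\quad\text{if $S$ is horizontal and $k$ is odd, or $S$ is
 vertical and $k$ is even, or $k=\infty$.}
\end{equation}
This includes $k=0$. The \emph{rank} of a feasible grid point $P$ is the least $k$
with $W_k(P)=W_\infty(P)$, or $\infty$ if there is none. If $P$ has finite rank
$k\ge1$, we call a split \emph{optimal} if it attains \eqref{eq:dp} at step $k$.
For such a split,
\begin{equation}\label{eq:tight}
 W_\infty(P)=W_{k-1}(S)\le W_\infty(S)\le W_\infty(P).
\end{equation}
So equality holds, and every end of positive weight has rank less than $k$.

\subsection{The rate and the test}\label{app:rate}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Use the grid from the proof of Theorem~\ref{thm:algo}, which has $N=O(|R|^2)$
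points.

\medskip\noindent\textbf{Counting.}
Let $F_k$ be the set of points where $W_k$ is finite, and $G_k$ the set of points
of rank at most $k$. By \eqref{eq:tight}, a point $P$ enters $G_k$ exactly when it
has a split $S$ in the direction of step $k$ with $W_\infty(S)=W_\infty(P)$, both
ends in $F_{k-1}$, and its ends of positive weight in $G_{k-1}$. So $(F_k,G_k)$ is
determined by $(F_{k-1},G_{k-1})$ and the parity of $k$. Both sets grow, and once
two successive steps add nothing they never change again. Hence they are final by
step $4N$, and every finite rank is at most $4N$. Put $K=4N+1$.

\medskip\noindent\textbf{The limit.}
Consider the vectors $z\in\mathbb R^{F_K}$ with $z\ge W_0$ and $z(P)\ge z(S)$ for
every split $S$ of $P$ with ends in $F_K$. By induction each of them dominates
every $W_k$, and by \eqref{eq:concave} $W_\infty$ is one of them. So $W_\infty$ is
the unique minimizer of $\sum_Pz(P)$. This is a linear program of polynomial size.

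\medskip\noindent\textbf{The upper bound.}
Let $\delta$ be the least gap between rows and $m=\lceil2/\delta^2\rceil$. By
Lemma~\ref{lem:grid}, for each $\varepsilon>0$ there is a finite ex-post IR
conversation of welfare at least $V_\infty-\varepsilon$ in which every message of
Alice either is uninformative or splits the current row into two other rows. Along
each branch, delete her uninformative messages and merge the messages of Bob that
become consecutive.

Each remaining message of Alice raises the conditional expectation of
$y^2\in[0,1]$ by at least $\delta^2$. So, after any history, she sends at most
$\delta^{-2}$ further messages in expectation. By Markov's inequality she sends
$m$ or more with probability at most $1/2$. Hence she reaches her $nm$-th message
with probability at most $2^{-n}$. If she does, the resulting belief is feasible
and lies in a row, so $W_K$ is finite there. Replace the rest of that branch by
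any ex-post IR $K$-round conversation. With $M=\max(u_A+u_B)-\min(u_A+u_B)$, and
letting $\varepsilon\to0$, we get
\[
 V_\infty-V_{2nm+K}\le M\,2^{-n}.
\]
Since $V_T$ is nondecreasing, the upper bound follows.

\medskip\noindent\textbf{The lower bound.}
For $k\ge K$ put $e_k=W_\infty-W_k$ on $F_K$. By \eqref{eq:dp}, $e_{k+1}(P)$ equals
either $e_k(P)$ or $\bigl(W_\infty(P)-W_\infty(S)\bigr)+e_k(S)$ for some split
$S$. The term in parentheses takes finitely many values, all nonnegative. Choose
$c>0$ below its positive values and those of $e_K$, and $\gamma\in(0,1)$ below all
positive weights. By induction, each $e_k(P)$ is zero or at least $c\gamma^k$. If
$V_T<V_\infty$ for all $T$, this is the lower bound for $T\ge K$. For $T<K$ we have
$V_\infty-V_T\ge V_\infty-V_K\ge c$.
\end{proof}

\subsection{Five rounds}

From now on $|R|=2$. Each type of Alice changes her action at most once. So
$[0,1]$ is a disjoint union of consecutive intervals $X_1\ni0$, $X_2$, $X_3\ni1$
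on which the profile is constant, where $X_2$ is empty unless three profiles
occur. Let $L_i$ and $H_i$ be the acceptance sets of Bob's two types on $X_i$. Put
$I_i=L_i\cap H_i$, with $I_2=\emptyset$ if $X_2=\emptyset$, and
\[
 I=L_1,\qquad J=H_3,\qquad D_1=I_2\cup(I\cap J),\qquad D=\conv D_1 .
\]
Thus $I$ and $J$ are the IR sets at $x=0$ and $x=1$. Each is defined by one affine
inequality, so it has at most one endpoint in $(0,1)$. We call these endpoints
$y_L$ and $y_H$ when they exist. Every statement below has a mirror image under
$x\mapsto1-x$, which exchanges $(I,y_L)$ with $(J,y_H)$.

\begin{lemma}\label{lem:ir}
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $X_2\ne\emptyset$, the surpluses defining $L_i$ and $L_{i+1}$ agree at
$y=0$ or at $y=1$. The two sets are both downward closed or both upward closed in
$[0,1]$, and so are nested. The same holds for $H_i$ and $H_{i+1}$.
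\item Every feasible belief lies in $(X_1\times I)\cup(X_2\times D)\cup(X_3\times
J)$, and if $0<x<1$ it has $y\in\conv(I_1\cup D\cup I_3)$. Moreover $W_1$ is finite
on $X_2\times D_1$, and $W_2$ is finite on $X_2\times D$.
\item If $X_2\ne\emptyset$ and $I$ meets $D\setminus D_1$, then $D\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Neighboring profiles agree on one type of Alice, which gives the common value.
Suppose it is at $y=0$. If it is nonnegative, both sets are downward closed, and
otherwise both are upward closed. The case $y=1$ is symmetric.

(b) The set described contains the IR region. Since $I\cap J\subseteq D$, it meets
every horizontal and vertical line in an interval, so no step leaves it. The last
sentence follows from the definitions of $D_1$ and $D$.

(c) Let $s\in I\cap(D\setminus D_1)$, so that $s\notin J=H_3$ and $s\notin I_2$. By
(a), $H_2\cup H_3$ is an interval, so it contains $D$. Hence $s\in H_2$, and
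therefore $s\in L_1\setminus L_2$. By (a) again $L_2\subseteq L_1$, which gives
$D\subseteq I$.
\end{proof}

\paragraph{The columns.}
Take as cells the nonempty sets among $\{0\}$, $X_1\setminus\{0\}$, $X_2$,
$X_3\setminus\{1\}$, $\{1\}$. The columns are those that exist among
\[
 0\ \prec\ 0^+\prec p_1\ \prec\ p_2\preceq p_3\ \prec\ p_4\prec1^-\ \prec\ 1 .
\]
The values in column $0$ never change, and are affine on $I$. By \eqref{eq:dp},
each value in column $0^+$ is $-\infty$ or equals the value in column $0$. The
same holds for $1$ and $1^-$. We call $p_1,\dots,p_4$ the \emph{inner} columns.
The \emph{left} columns $p_1,p_2$ have position $\alpha=\sup X_1$, and the
\emph{right} columns $p_3,p_4$ have position $\beta=\inf X_3$. If $\alpha<\beta$,
we call $p_1,p_2$ \emph{twins} when both exist, and likewise $p_3,p_4$. We need
two facts about columns at the same position.

\begin{enumerate}[label=(F\arabic*)]
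\item Suppose $p_1,p_2$ exist, and either $y\in I\cap J$, or they are twins and
$y\in I\cap D$. Then $W_k(p_1,y)=W_k(p_2,y)$ for all odd $k\ge3$. Indeed,
$W_k(\cdot,y)$ is concave and finite near $\alpha$, so it is continuous there. In
particular, if one of the two points has rank at most such a $k$, so has the
other.
\item Call $p_2$ \emph{dominated} if it has a twin and $D\subseteq I$, and
similarly for $p_3$ and $J$. If $p_2$ is dominated, then
$W_k(p_1,\cdot)\ge W_k(p_2,\cdot)$ for all $k\ge1$. For odd $k$ this is
\eqref{eq:concave} for the split of $p_1$ into $0$ and $p_2$, and vertical steps
preserve it.
\end{enumerate}

We now trace ranks backward. We use the elementary fact that a concave function
which lies above an affine function on an interval of rows, and equals it at an
interior row, equals it on the whole interval.

\begin{lemma}\label{lem:even}
A point $(p,y)$ of even rank $k\ge2$ lies strictly inside an interval of rows, its
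\emph{segment}, on which $W_\infty(p,\cdot)$ is affine. The interior points of the
segment have rank $k$. Its ends have smaller rank, and one of them has rank $k-1$.
\end{lemma}

\begin{proof}
Take an optimal split. By \eqref{eq:tight} and concavity, $W_\infty(p,\cdot)$ is
affine between its ends, so all points between them have rank at most $k$. Shrink
to the nearest points of rank less than $k$ on either side of $y$. If both had
rank at most $k-2$, then so would $(p,y)$, by \eqref{eq:concave}.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $p$ be inner and let $(p,s)$ have odd rank $k\ge3$. If $k=3$, assume that $p$
is not dominated. Then some optimal split gives positive weight to a point $(q,s)$
of rank $k-1$, where $q$ is inner and not dominated. Unless $p$ and $q$ are twins,
the other end is in column $0$ or $1$.
\end{lemma}

\begin{proof}
Take an optimal split in which neither end can be moved outward without losing
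optimality. It does not use $0^+$ or $1^-$. It has no end of weight zero in $p_1$
or $p_4$, since by Lemma~\ref{lem:ir}(b) such an end could move to $0$ or $1$. It
has no end in a dominated column, say $p_2$. Indeed, by (F2), a left end there
could move to $p_1$, and a right end there would give no increase at $p=p_1$.

Suppose that all ends of positive weight have rank at most $k-2$. As $(p,s)$ does
not, \eqref{eq:concave} shows that $W_{k-2}=-\infty$ at an end of weight zero.
Columns $0$ and $1$ never change, so that end belongs to $X_2$. By
Lemma~\ref{lem:ir}(b), $k=3$ and $s\in D\setminus D_1$. The other end has the same
position as $p$. So, up to the mirror symmetry, $p=p_2$, the end of weight zero is
$p_3$, and the other end belongs to $X_1$. Thus $s\in I$, and $D\subseteq I$ by
Lemma~\ref{lem:ir}(c). Since $p$ is not dominated, $p_1$ does not exist, and the
other end is column $0$. At the endpoints of $D$, which lie in $D_1$, the same
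split gives $W_1(p,\cdot)\ge W_0(0,\cdot)$ by \eqref{eq:concave}. Hence
$W_2(p,s)\ge W_0(0,s)=W_3(p,s)$, a contradiction.

So some end $(q,s)$ of positive weight has rank $k-1$, and $q$ is inner. Suppose
the other end is inner too. Inner columns have at most two positions, so this end
has weight zero. It is therefore $p_2$ or $p_3$. Then $(p,q)$ is $(p_3,p_4)$ or
$(p_2,p_1)$ respectively, with $p_2\ne p_3$, and these are twins.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:turn}
Let $p$ be inner and let $(p,y)$ have even rank $k\ge4$. If $k=4$, assume that $p$
is not dominated. Then there are an end $s$ of its segment and an undominated inner
column $q$ such that $(q,s)$ has rank $k-2$, and either
\begin{itemize}[nosep]
\item $s=y_L$, $p$ is a left column and $q$ is a right column, or
\item $s=y_H$, $p$ is a right column and $q$ is a left column.
\end{itemize}
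\end{lemma}

\begin{proof}
Let $(p,s)$ be an end of rank $k-1$, and let $s'$ be the next row toward $y$, so
that $(p,s')$ has rank $k$. Apply Lemma~\ref{lem:odd} to $(p,s)$ to get $q$. By
Lemma~\ref{lem:even}, $s$ has neighboring rows $s^-<s<s^+$, the function
$W_\infty(q,\cdot)$ is affine on these three rows, and it equals $W_{k-2}(q,\cdot)$
there.

If $p$ and $q$ were twins, (F1) would apply in row $s'$, where both are feasible,
and $(p,s')$ would have rank at most $k-1$. So they are not twins. By symmetry let
$p\prec q$. Then $p$ is a left column, $q$ is a right column, and the split is into
$0$ and $q$. In particular $s\in I$.

Suppose $s\ne y_L$. Then $s^\pm\in I$, so the same split is available at step
$k-1$ in all three rows. Its value is an affine function of the row, which is at
most $W_\infty(p,\cdot)$ and equals it at $s$. So it equals it at $s'$, and
$(p,s')$ has rank at most $k-1$. This is a contradiction.
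\end{proof}

\begin{lemma}\label{lem:five}
In the rows $y_L$, $y_H$ and $y_0$, every finite rank in an inner column is at
most $5$.
\end{lemma}

\begin{proof}
Take a counterexample $(p,y)$ of least rank. By Lemmas~\ref{lem:odd}
and~\ref{lem:turn} its rank is $6$. By Lemma~\ref{lem:turn} and symmetry, $p$ is a
left column, its segment ends at $y_L$, and $(q,y_L)$ has rank $4$ for some
undominated right column $q$. Apply the lemma again to $(q,y_L)$. The new end
differs from $y_L$, so it is $y_H$, and $(p',y_H)$ has rank $2$ for some left
column $p'$. Note that
\begin{equation}\label{eq:transfer}
 \text{if $t\in J$ and $(p',t)$ has rank at most $2$, then $(p,t)$ does not have
 rank $6$.}
\end{equation}
This is clear if $p=p'$. Otherwise one of the two columns is $p_1$, so $t\in I$ if
both points are feasible, and (F1) applies.

By \eqref{eq:transfer}, $y_H$ is not interior to the segment of $(p,y)$. So $y$ is
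neither $y_L$ nor $y_H$, and $y=y_0$. The surpluses of the prior profile vanish at
$y_0$, whereas those defining $L_1$ and $H_3$ vanish only at $y_L$ and $y_H$. Hence
$x_0\in X_2$. By Lemma~\ref{lem:ir}(a), the surpluses on $X_2$ are not identically
zero, so $L_2$ and $H_2$ both have the endpoint $y_0\in(0,1)$.

We now locate the acceptance sets, using Lemma~\ref{lem:ir}(a) and (b). After
reflecting $y$ if necessary, $L_1=[0,y_L]$. Then $L_2=[0,y_0]$, and $L_3$ is
downward closed. Left columns are feasible only in $L_1\cup L_2$, and both $y_0$
and $y_H$ are interior to segments in left columns. So both are less than $y_L$.
The segment of $(p,y_0)$ runs from $y_L$ down past $y_0$ without having $y_H$ in
its interior. Therefore
\[
 y_H<y_0<y_L .
\]
Since $(q,y_L)$ is feasible, $y_L\in H_2\cup H_3$. This forces $H_3=[y_H,1]$ and
$H_2=[y_0,1]$. Hence $H_1$ is upward closed, and $D=[y_H,y_L]$.

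The segment of $(p',y_H)$ reaches below $y_H$, and $D\cup I_3$ does not. So $I_1$
does, and $H_1\supseteq D$. Likewise the segment of $(q,y_L)$ reaches above $y_L$,
and $I_1\cup D$ does not. So $I_3$ does, and $L_3\supseteq D$. We have now
accounted for all six acceptance sets, and $y_0$ is the only row strictly between
$y_H$ and $y_L$. The segment of $(p',y_H)$ thus contains $y_0$. This contradicts
\eqref{eq:transfer} with $t=y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $V_T=V_\infty$ for some $T$. By Lemma~\ref{lem:grid}, for odd $k$ the value
$V_k$ is a fixed convex combination of the values $W_k(p,y_0)$ at the ends $p$ of
the cell of $x_0$. These values are nondecreasing in $k$, and they are finite from
step $0$ because the prior is IR. So every end with a positive coefficient has
finite rank. That rank is at most $5$ for an inner column, by
Lemma~\ref{lem:five}, and $0$ for any other column. Hence $V_5=V_\infty$.

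If there is no such $T$, Proposition~\ref{prop:general} gives (ii). To decide the
case, compute $V_5$ by Theorem~\ref{thm:algo} and $V_\infty$ by
Proposition~\ref{prop:general}. A game with constant payoffs is in case (i), and
the game of Appendix~\ref{app:example} is in case (ii).
\end{proof}

\section{A Game That Needs Infinitely Many Rounds}\label{app:example}

Take the prior $(x_0,y_0)=(\frac13,\frac23)$ and the following payoffs $(u_A,u_B)$:
\[
\begin{array}{c|cccc}
 (\theta_A,\theta_B)&(L,L)&(L,H)&(H,L)&(H,H)\\ \hline
 r=0&(-6,6)&(1,0)&(3,-3)&(-7,0)\\
 r=1&(-7,0)&(3,-3)&(1,0)&(-6,6)
\end{array}
\]
Both types of Alice play $0$ on $X_1=[0,\frac13]$ and $1$ on $X_3=[\frac23,1]$.
Without communication both types of Bob get $0$. One finds $L_2=\{0\}$ and
$H_2=\{1\}$, and
\[
 W_0=x(1-8y)\ \text{ on }[0,\tfrac13]\times[0,\tfrac23],\qquad
 W_0=(1-x)(8y-7)\ \text{ on }[\tfrac23,1]\times[\tfrac13,1],
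\]
with $W_0=-\infty$ elsewhere. The rows are $0,\frac13,\frac23,1$, and
$D=[\frac13,\frac23]$. Every $W_k$ is invariant under $(x,y)\mapsto(1-x,1-y)$.

Rows $0$ and $1$ never change, so $W_k(\frac23,1)=\frac13$. Step $1$ makes the two
middle rows identically $0$, so $V_1=0$. From then on a vertical step can raise
only the grid points $(p_1,\frac13)$ and $(p_4,\frac23)$. For odd $k$, step $k+1$
raises the latter to the average of $W_k(\frac23,1)=\frac13$ and
$W_k(\frac23,\frac13)=V_k$. Step $k+2$ then splits the prior equally between this
point and $(0,\frac23)$, where the value is $0$. Hence
\[
 V_{k+2}=\tfrac14\bigl(\tfrac13+V_k\bigr),\qquad\text{so}\qquad
 V_{2n+1}=\tfrac19\bigl(1-4^{-n}\bigr)<\tfrac19=V_\infty .
\]

\end{document}
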